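\documentclass[aps,prd,onecolumn,11pt,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\en}{\end{equation}}

\begin{document}

\title{Complete stability of charged thin-shell wormholes with heat flow through the throat}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stability of a thin-shell wormhole joining two Reissner-Nordstr\"om regions, with or without a cosmological constant $\Lambda$, is determined for an arbitrary fundamental equation of the matter at the throat. The same matter enters the dynamical and the thermodynamical analysis, and each side exchanges heat with the shell independently, at fixed charges. Complete stability under spherical perturbations is reduced to the positivity of an explicit quadratic form in three variables. For $\Lambda=0$, a necessary and sufficient condition is found for a wormhole in a cavity to be completely stable for some matter, and it is proved that such matter cannot be causal. For $\Lambda>0$, completely stable wormholes with causal matter exist, in equilibrium with their two cosmological horizons. In the mirror-symmetric case, the possible ratios of the throat radius to the horizon radius fill exactly the interval between $(\sqrt{37}-1)/6$ and $1$. Each of these ratios is attained by a membrane of negative tension carrying a radiation gas.
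\end{abstract}

\maketitle

\section{Introduction}

Traversable wormholes in General Relativity need matter that violates the null energy condition \cite{Morris1988,Visser1995}. This matter can be confined to a surface by removing the interiors of two spacetimes and identifying the boundaries \cite{Visser1989}. The result is a thin-shell wormhole (TSW), whose stresses follow from the Darmois-Israel formalism \cite{Israel1966}. The response of a TSW to radial perturbations was obtained by Poisson and Visser \cite{Poisson1995}. Later work included charge \cite{Eiroa2004}, a cosmological constant \cite{Lobo2004}, both of them \cite{Dias2010}, and different geometries on the two sides \cite{Garcia2012}.

A shell is also a thermodynamical system. Its entropy was studied by Martinez \cite{Martinez1996} and, with charge, by Lemos \textit{et al.} \cite{Lemos2015}. Dynamical and thermodynamical stability were imposed together on ordinary shells in \cite{Bergliaffa2020,Reyes2022}, and the Schwarzschild TSW was treated in \cite{Forghani2019}. The closest antecedent of the present work is that of Eiroa, Figueroa-Aguirre, Pe\~nafiel, and Perez Bergliaffa \cite{Eiroa2024}. They considered a mirror-symmetric Reissner-Nordstr\"om (RN) TSW with a linear equation of state (EOS) and two entropy functions, and called a configuration completely stable if it passes both tests. For a power law entropy they found numerically a small set of such configurations, all of them overcharged. The same scheme has since been applied to a Born-Infeld shell \cite{Eiroa2026}. Also recently, Lobo and Rodrigues \cite{Lobo2026} formulated the first and second laws for a TSW crossed by an energy flux, and a first law linking the entropy of a TSW to that of a cosmological-like horizon was given in \cite{Reboucas2026}.

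The analysis in \cite{Eiroa2024} can be strengthened in three respects. It covers only particular entropies. The entropy and the EOS are chosen separately, and we will see that they describe different substances. Finally, the two sides always have the same mass, which excludes a flow of heat from one mouth to the other. For ordinary shells, the first two points have been handled by varying the total entropy or the reduced action for a given fundamental equation \cite{Kotopoulis2023,Lemos2023,Fernandes2025}. We borrow that method,\footnote{The relation between entropy maxima and dynamical stability for fluid stars is discussed in \cite{Green2014}. The Hessian for a shell around a black hole in a cavity can be found in \cite{FernandesThesis}.} as well as the description of the surroundings by a cavity \cite{York1986,Braden1990} or by a cosmological horizon \cite{Gibbons1977,Banihashemi2022}.

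Here the three restrictions are removed, and a cosmological constant $\Lambda$ is allowed. We obtain a criterion for complete stability that holds for any matter, masses, and charges. The main consequence is that some charged TSWs with $\Lambda>0$ are completely stable in this stronger sense, with a real and subluminal speed of sound and without confining walls. We find all the mirror-symmetric geometries of this kind. We also prove that for $\Lambda=0$ no cavity can give the same result. As far as we know, neither statement has appeared before.

The construction and the matter variables are presented in Sect.~\ref{sec:tsw}. Sect.~\ref{sec:dyn} deals with the dynamical stability, and gives the largest region in which a linear EOS can pass both tests when heat flow is forbidden. The total entropy is introduced in Sect.~\ref{sec:thermo}. The criterion is stated in Sect.~\ref{sec:conds} and applied to cavities and to cosmological horizons. Sect.~\ref{sec:concl} discusses the results and their limits. The longer derivations are in the appendices. We set $G=c=\hbar=k_B=1$ and use the signature $(-,+,+,+)$.

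\section{Charged thin-shell wormholes}\label{sec:tsw}

The two sides, labelled by $i=1,2$, have the metrics
\be
\dd s_i^2=-f_i\,\dd t_i^2+\frac{\dd r^2}{f_i}+r^2\dd\Omega^2 ,\qquad
f_i(r)=1-\frac{2m_i}{r}+\frac{Q_i^2}{r^2}-\frac{\Lambda r^2}{3}.
\en
The regions $r\ge a$ are joined at the throat $r=a(\tau)$, where $\tau$ is the proper time of the shell. We require $f_i>0$ from the throat out to the boundary of the system, which will be a wall, infinity, or a cosmological horizon. Each $Q_i$ measures the flux directed away from the throat, so the shell has charge $q=Q_1+Q_2$. The charges are held fixed in all the perturbations of the wormhole.

Let $\sigma$ and $p$ be the surface energy density and pressure, and $A=4\pi a^2$. The junction conditions \cite{Israel1966,Garcia2012} give the material mass
\be\label{eq:junction}
M=\sigma A=-a\sum_i\sqrt{f_i(a)+\dot a^2},
\en
where a dot stands for $\dd/\dd\tau$. We define
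\be
k_i=\sqrt{f_i(a)},\qquad s_i=(ak_i)',\qquad W(A,m_1,m_2)=-a(k_1+k_2),
\en
where a prime denotes the radial derivative at fixed masses. Partial derivatives of $W$, and of $U$ below, are written as subscripts. A static shell satisfies
\be\label{eq:static}
M=W,\qquad p=-W_A=\frac{s_1+s_2}{8\pi a},\qquad \sigma+p=\sum_i\frac{s_i-2k_i}{8\pi a}.
\en
Two further geometrical quantities will be needed:
\be\label{eq:Kstar}
K_*\equiv A\,W_{AA}=\sum_i\frac{s_i-as_i'}{16\pi a},\qquad
g_i\equiv\frac{ak_i'}{2k_i}=\frac{s_i-k_i}{2k_i}.
\en
When $\Lambda=0$, we have $(ak_i)^2=a^2-2m_ia+Q_i^2$, and hence
\be\label{eq:RNid}
s_i=\frac{1-m_i/a}{k_i},\qquad as_i'=\frac{1-s_i^2}{k_i},\qquad \frac{Q_i^2}{a^2}=1+k_i^2-2s_ik_i .
\en

For a mirror-symmetric TSW, with $m_1=m_2$ and $Q_1^2=Q_2^2$, the label $i$ is dropped. For any $\Lambda$,
\be\label{eq:J}
\left(\frac{f}{r^2}\right)'=-\frac{2J(r)}{r^5},\qquad J(r)\equiv r^2-3mr+2Q^2 .
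\en
Let us introduce the dimensionless numbers
\be
j=-\frac{J(a)}{a^2},\qquad n=-\frac{J'(a)}{a}=\frac{3m}{a}-2 .
\en
Eq.~\eqref{eq:J} gives $ak'=k+j/k$, and also $aj'=n-2j$. Therefore $s=2k+j/k$ and $as'=2k+(n-j)/k-j^2/k^3$, so that
\be\label{eq:sym}
\sigma+p=\frac{j}{4\pi ak},\qquad
\sigma+p-K_*=\frac{nk^2-j^2}{8\pi ak^3},\qquad
g=\frac12+\frac{j}{2k^2}.
\en

The matter is specified by a smooth fundamental equation $M=U(S,A,q)$, which is independent of the surrounding geometry. Its temperature and pressure are $T=U_S$ and $p=-U_A$. At second order it is described by
\be\label{eq:response}
K=A\,U_{AA},\qquad \chi=\frac{U_{SS}}{T^2},\qquad \gamma=-\frac{A\,U_{SA}}{T}.
\en
Here $K$ is the adiabatic bulk modulus, $1/(\chi T)$ is the heat capacity at constant area, and $\gamma$ is the Gr\"uneisen parameter.

We call the matter \textit{intrinsically stable} if $T>0$ and $S(M,A,q)$ is concave \cite{Callen1985}, or equivalently $U$ is convex. This implies the inequalities imposed in \cite{Eiroa2024}, which express concavity on a plane where the charge is proportional to $M$. It also implies
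\be\label{eq:intrinsic}
\chi\ge0,\qquad K\ge0,\qquad \chi AK\ge\gamma^2 .
\en
Conversely, any values of $T>0$, $p$, $K$, $\chi$, and $\gamma$ that obey Eq.~\eqref{eq:intrinsic} are realized near a given state by the convex function
\be\label{eq:quadU}
U=M+T\delta S-p\,\delta A+\frac{\chi T^2}{2}\delta S^2-\frac{\gamma T}{A}\delta S\,\delta A+\frac{K}{2A}\delta A^2 .
\en
The squared speed of sound is $(\partial p/\partial\sigma)_{S,q}=K/(\sigma+p)$. We call the matter \textit{causal} if
\be\label{eq:causal}
\sigma+p>0,\qquad 0\le K\le\sigma+p .
\en
The shell remains exotic in all cases, since $\sigma<0$.

\section{Dynamical stability}\label{sec:dyn}

Without heat exchange, $S$ and the $m_i$ are constant. Eq.~\eqref{eq:junction} then takes the form $\dot a^2+V(a)=0$, where $V$ is defined by
\be
U(S,4\pi a^2,q)+a\sum_i\sqrt{f_i(a)-V(a)}=0 .
\en
At a static solution, $V=V'=0$ and $U_A=W_A$. Differentiating twice and using $(U-W)''=16\pi(K-K_*)$, we find
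\be\label{eq:Vpp}
V''=\frac{32\pi}{a}\,\frac{k_1k_2}{k_1+k_2}\,(K-K_*).
\en
The usual condition $V''>0$ \cite{Poisson1995,Eiroa2004} thus reads $K>K_*$.

The entropies in \cite{Eiroa2024} depend on $(M,A,Q)$ only through $m$ and $Q$. For such matter the adiabats are curves of constant $m$, so $U=W$ along them and $K=K_*$. It is therefore always marginal under radial perturbations. A linear EOS with $V''>0$ has the same pressure at the equilibrium radius, but a different bulk modulus. From now on both tests are applied to a single function $U$.

\subsection{A linear equation of state}\label{sec:linear}

Let us first remain in the setting of \cite{Eiroa2024}, with $\Lambda=0$, mirror symmetry, $m\ge0$, no heat flow, and $p=\kappa\sigma$ for a constant $\kappa$. With $\beta=|Q/M|$, Eqs.~\eqref{eq:static}--\eqref{eq:RNid} give $s=-2\kappa k$ and
\be
\frac{1}{k^2}=4\beta^2-4\kappa-1,\qquad
\frac ma=(4\beta^2-2\kappa-1)k^2,\qquad
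K_*=\frac{|\sigma|}{4}\left(4\kappa^2+2\kappa+1-4\beta^2\right).
\en
The general solution of $-U_A=\kappa U/A$ is $U=-\psi(S,q)A^{-\kappa}$, for which $K=-\kappa(1+\kappa)|\sigma|$ and $\gamma=\kappa$. The condition $K>K_*$ becomes $4\beta^2>(2\kappa+1)(4\kappa+1)$, in agreement with \cite{Eiroa2024}.

Intrinsic stability requires $-1<\kappa\le0$. Indeed, $K\ge0$ gives $-1\le\kappa\le0$, and $\kappa=-1$ violates the last inequality in Eq.~\eqref{eq:intrinsic}. For every $\kappa$ in that range, the entropy
\be
S=\left[c_0-q^2-\left(|M|A^{\kappa}\right)^{1/(1+\kappa)}\right]^{1/2},
\en
with a large enough constant $c_0$, has $T>0$ for $M<0$ and yields $p=\kappa\sigma$. It is concave because the last term in the bracket is $A(|M|/A)^{1/(1+\kappa)}$, which is convex when the exponent is at least one. Hence \textit{a linear EOS is both intrinsically and dynamically stable, for some compatible entropy, if and only if}
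\be\label{eq:linearregion}
-1<\kappa\le0,\qquad 4\beta^2>(2\kappa+1)(4\kappa+1),\qquad 4\beta^2\ge2\kappa+1 .
\en
The last inequality is $m\ge0$, and together the three ensure $k^2>0$. This region is unbounded in $\beta$, unlike the small zone found in \cite{Eiroa2024}. However, $\sigma+p<0$ throughout it, so it contains no causal matter.

\subsection{Causal matter}

Causal matter can have $K>K_*$ only if $\sigma+p>0$ and $\sigma+p>K_*$. When these hold, the choice $K=\sigma+p$ works. By Eq.~\eqref{eq:sym}, a mirror-symmetric geometry therefore admits a causal and dynamically stable shell if and only if
\be\label{eq:causaldyn}
j>0,\qquad nk^2>j^2 .
\en

\section{Thermodynamics of a charged TSW}\label{sec:thermo}

We now let each side exchange heat with the shell, so that $m_1$ and $m_2$ vary independently. As usual in the thermodynamics of horizons, the energy and entropy of the radiation that carries the heat are neglected. A spherical state is then given by $(a,\dot a,m_1,m_2)$, and its total entropy is
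\be\label{eq:total}
\mathcal S=S(M,A,q)+S_1(m_1)+S_2(m_2),
\en
where $M$ is taken from Eq.~\eqref{eq:junction} and $S_i$ is the entropy of the surroundings on side $i$. We characterize the latter by
\be\label{eq:ThetaL}
\frac{\dd S_i}{\dd m_i}=-\frac1{\Theta_i},\qquad \frac1{L_i}=-\frac{\dd\ln\Theta_i}{\dd m_i}.
\en
Since $\partial W/\partial m_i=1/k_i$, the function $\mathcal S$ is stationary when $\dot a=0$, $p=-W_A$, and
\be\label{eq:Tolman}
T=\frac{\Theta_1}{k_1}=\frac{\Theta_2}{k_2}.
\en
These are the static junction conditions and the Tolman law.

If the shell takes a heat $x_i$ from side $i$, the mass changes by $\delta m_i=k_ix_i$. At fixed $a$, the temperature of that side as seen from the throat changes by $\delta\ln(\Theta_i/k_i)=b_ix_i$, where
\be\label{eq:b}
b_i=\frac{1}{ak_i}-\frac{k_i}{L_i}.
\en
A side cools when it gives away heat only if $b_i<0$. The first term in $b_i$ comes from the increase of the blueshift and works against stability. The second depends on the surroundings, for which we consider two choices.

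\subsection{A wall at fixed temperature}

Let a wall at $r=R_i>a$ be held at temperature $T_i$. The energy inside is $E_i=-R_i\sqrt{f_i(R_i)}$, up to a term independent of $m_i$ \cite{York1986,Braden1990}. The reservoir has entropy $S_i=-E_i/T_i$ plus a constant. Then $\Theta_i=T_i\sqrt{f_i(R_i)}$ and $L_i=R_if_i(R_i)$, so
\be\label{eq:bwall}
b_i=\frac1{ak_i}\left[1-\frac{af_i(a)}{R_if_i(R_i)}\right].
\en
For $\Lambda\le0$, a reservoir at infinity is the limiting case $1/L_i=0$.

\subsection{A cosmological horizon}

For $\Lambda>0$ no wall is needed. Each side ends at the first zero $r_c>a$ of $f$, assumed simple, and the static region is a closed system. Omitting the label $i$, the horizon has entropy $\pi r_c^2$ and temperature $-f'(r_c)/4\pi$ \cite{Gibbons1977}. From Eq.~\eqref{eq:J} and $f(r_c)=0$,
\be
f'(r_c)=-\frac{2J(r_c)}{r_c^3},\qquad \frac{\dd r_c}{\dd m}=-\frac{r_c^2}{J(r_c)}.
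\en
It follows that $\dd(\pi r_c^2)/\dd m=-1/\Theta$, with $\Theta=J(r_c)/(2\pi r_c^3)$ the horizon temperature. In $\dd\ln\Theta/\dd m$, the term that comes from $\partial J/\partial m=-3r_c$ cancels the one that comes from $r_c^{-3}$. What remains is
\be\label{eq:Lhor}
\frac1L=\frac{r_c^2\,J'(r_c)}{J(r_c)^2}.
\en

\section{Conditions for thermodynamical and complete stability}\label{sec:conds}

Consider a perturbation of an equilibrium state with $\delta A=\alpha A$, $\delta m_i=k_ix_i$, and throat velocity $\dot a$. The second variation of the total entropy is (see Appendix~\ref{app:second})
\be\label{eq:second}
-T\,\delta^2\mathcal S=\mathcal H+a\left(\frac1{k_1}+\frac1{k_2}\right)\dot a^2 ,
\en
where
\be\label{eq:H}
\mathcal H=\chi(x_1+x_2)^2-\sum_ib_ix_i^2-2\alpha\sum_i(\gamma-g_i)x_i+D\alpha^2,\qquad D\equiv A(K-K_*).
\en
The term in $\dot a^2$ settles, for spherical shells, the stability of the negative temperatures proposed for study in \cite{Eiroa2024}. If $T<0$, setting the throat in motion at fixed masses raises the entropy, so the static state is never a maximum. This is the argument of Landau and Lifshitz for ordinary bodies \cite{Landau1980}.

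We call a TSW \textit{completely stable} if its matter is intrinsically stable and $\delta^2\mathcal S$ is negative definite. Then $\mathcal S$ has a strict local maximum, and any continuous evolution that starts close to it and does not decrease $\mathcal S$ stays close to it. Marginal cases are not counted as stable.

Completing the square in $\alpha$ gives the general criterion. \textit{An equilibrium TSW with intrinsically stable matter is completely stable if and only if $D>0$ and the $2\times2$ matrix}
\be\label{eq:criterion}
B_{il}=\chi-b_i\delta_{il}-\frac{(\gamma-g_i)(\gamma-g_l)}{D}
\en
\textit{is positive definite.} By Eq.~\eqref{eq:Vpp}, $D>0$ is the dynamical stability condition, so the definition includes both tests.

For a mirror-symmetric equilibrium with identical surroundings, the variables $x_\pm=x_1\pm x_2$ give
\be
\mathcal H=\left(\chi-\frac b2\right)x_+^2-2(\gamma-g)\alpha x_++D\alpha^2-\frac b2x_-^2 ,
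\en
and the criterion becomes
\be\label{eq:symcrit}
b<0,\qquad D>0,\qquad \left(\chi-\frac b2\right)D>(\gamma-g)^2 .
\en
The first inequality comes from $x_-$, the heat that passes from one mouth to the other. It does not involve the matter, and it is missed if the perturbations are taken to be symmetric.

The general case has a similar structure. On the line $\alpha=x_1+x_2=0$ we have $\mathcal H=-(b_1+b_2)x_1^2$. If this is positive, then $\mathcal H$ is positive definite for $\gamma=0$ and large enough $\chi$ and $K$, and Eq.~\eqref{eq:quadU} provides the matter. Therefore, \textit{a geometry satisfying Eq.~\eqref{eq:Tolman} is completely stable for some matter if and only if}
\be\label{eq:bsum}
b_1+b_2<0 .
\en

\subsection{Complete stability in a cavity}\label{sec:cavity}

For $\Lambda=0$ we have $Rf(R)-af(a)=(R-a)(1-Q^2/aR)$. Eq.~\eqref{eq:bwall} becomes
\be\label{eq:bRN}
b_i=\frac{(R_i-a)(aR_i-Q_i^2)}{a^2k_iR_i^2f_i(R_i)} .
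\en
When both walls are moved to infinity, Eq.~\eqref{eq:bsum} fails. This applies in particular to the configurations of Sect.~\ref{sec:linear} and of \cite{Eiroa2024}, whose stability holds only while heat flow is forbidden.

A small cavity changes the outcome. A mirror-symmetric TSW is completely stable for some matter if and only if
\be
a<R<\frac{Q^2}{a}.
\en
This needs $a<|Q|$. It cannot happen for a throat outside an event horizon, but every overcharged geometry admits such throats and cavities.

The matter in these solutions is never causal. In the mirror-symmetric case the proof is short and holds for all $\Lambda\le0$. If $\sigma+p>0$, then $af'(a)>2f(a)$, so $rf$ is increasing at the throat. Since $(rf)''=2Q^2/r^3-2\Lambda r\ge0$, it keeps increasing out to the wall, and $b>0$.

Without mirror symmetry this argument is insufficient, because one side could make $b_1+b_2$ negative while the other makes $\sigma+p$ positive. Appendix~\ref{app:nogo} closes this possibility with a perturbation that combines heat flow and a displacement of the throat. The result is that \textit{for $\Lambda=0$ and causal matter, $\mathcal H$ takes negative values for all masses, charges, and wall radii $a<R_i\le\infty$}.

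\subsection{Complete stability between cosmological horizons}\label{sec:dS}

Let us now take a mirror-symmetric TSW with $\Lambda>0$ and no walls. If it is completely stable with causal matter, then Eq.~\eqref{eq:causaldyn} holds and $b<0$. Conversely, suppose that these conditions hold. Take $T=\Theta/k$, $K=\sigma+p$, $\gamma=g$, and any $\chi>g^2/(AK)$ in Eq.~\eqref{eq:quadU}. This matter is causal and intrinsically stable, and it satisfies Eq.~\eqref{eq:symcrit}.

Using Eqs.~\eqref{eq:b} and \eqref{eq:Lhor}, we conclude that \textit{a mirror-symmetric TSW between two cosmological horizons is completely stable for some causal matter if and only if}
\be\label{eq:dSregion}
J(a)<0,\qquad -a^3f(a)\,J'(a)>J(a)^2,\qquad a\,r_c^2f(a)\,J'(r_c)>J(r_c)^2 .
\en
The first two inequalities are Eq.~\eqref{eq:causaldyn}. The third is $b<0$, and states that the response of the horizon temperature overcomes the change in the blueshift.

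These inequalities are analyzed in Appendix~\ref{app:window}. \textit{They have solutions with a given value of $a/r_c$ if and only if}
\be\label{eq:window}
\frac{\sqrt{37}-1}{6}<\frac a{r_c}<1 .
\en
The lower limit is approximately $0.847$. Every solution satisfies
\be\label{eq:chargebounds}
1<\frac{Q^2}{m^2}<\frac98,\qquad \Lambda Q^2<\frac14 .
\en
The stable configurations are thus overcharged, as in \cite{Eiroa2024}. As $a/r_c\to1$ they approach the ultracold point $Q^2/m^2=9/8$, $\Lambda Q^2=1/4$, at which the three horizons of the RN--de Sitter metric coincide \cite{Romans1992}.

\subsection{A membrane with a radiation gas}\label{sec:gas}

The fundamental equation used above was adapted to the geometry. A simple physical model also suffices. Consider a membrane of negative tension $-\lambda$ carrying a two-dimensional gas of massless particles,
\be\label{eq:gas}
U=-\lambda A+c_1\,S^{3/2}A^{-1/2},\qquad \lambda,\,c_1>0 .
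\en
This function is convex and has $T>0$. If $\rho=c_1(S/A)^{3/2}$ is the energy density of the gas, then
\be
\sigma=\rho-\lambda,\qquad \sigma+p=\frac{3\rho}{2}=\frac{TS}{A},\qquad K=\frac{\sigma+p}{2},\qquad \gamma=\frac12,\qquad \chi=\frac{1}{2TS}.
\en
The squared speed of sound is $1/2$. Any geometry with $j>0$ is an equilibrium of this model: the junction conditions fix $\rho>0$ and $\lambda>0$, and Eq.~\eqref{eq:Tolman} then fixes $S$ and $c_1$.

From Eq.~\eqref{eq:sym},
\be
D=a\,\frac{(n-j)k^2-j^2}{2k^3},\qquad \chi=\frac{k}{2aj},\qquad \gamma-g=-\frac{j}{2k^2}.
\en
When $b<0$, the last two conditions in Eq.~\eqref{eq:symcrit} follow from $\chi D>(\gamma-g)^2$, which is
\be\label{eq:gascond}
nk^4>j\left(k^4+jk^2+j^2\right).
\en
Appendix~\ref{app:window} shows that, for each ratio in Eq.~\eqref{eq:window}, $k^2$ is positive and $b$ is negative for all small enough $n$ and $j$, with $k^2$ bounded away from zero. Fixing a small $n>0$ and then taking $j>0$ small enough gives Eq.~\eqref{eq:gascond}. Hence \textit{the model \eqref{eq:gas} yields completely stable wormholes over the whole range \eqref{eq:window}}.

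As an example, the exact values
\be
m=0.67\,a,\qquad Q^2=0.50495\,a^2,\qquad \Lambda a^2=0.493313085
\en
give $r_c=10a/9$, $n=10^{-2}$, $j=10^{-4}$, and $k^2=5.12305\times10^{-4}$. The two sides of the last inequality in Eq.~\eqref{eq:dSregion}, divided by $r_c^4$, are about $8.81\times10^{-5}$ and $8.13\times10^{-5}$. The two sides of Eq.~\eqref{eq:gascond} are about $2.6\times10^{-9}$ and $3.2\times10^{-11}$.

Since the maximum of $\mathcal S$ is nondegenerate, it persists under small changes of $Q_1$, $Q_2$, $\Lambda$, $\lambda$, and $c_1$. In particular, there are completely stable wormholes without mirror symmetry.

\section{Conclusions}\label{sec:concl}

We have reduced the complete stability of a charged TSW to the criterion \eqref{eq:criterion}, which is valid for any fundamental equation and allows heat to cross the throat. In the setting of \cite{Eiroa2024}, where heat flow is forbidden, the largest stable region for a linear EOS with a compatible entropy is given in closed form by Eq.~\eqref{eq:linearregion}.

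With heat flow, the outcome depends on the surroundings. For $\Lambda=0$, stable equilibria exist in small cavities, but never with causal matter. For $\Lambda>0$, the cosmological horizons can stabilize a causal shell. The mirror-symmetric geometries for which this happens are exactly those in Eq.~\eqref{eq:dSregion}. They form a narrow region, in which the throat radius exceeds $84\%$ of the horizon radius.

Two restrictions should be kept in mind. The first is that the charges are fixed. This is appropriate when no charged particles cross the throat, for example for a magnetic flux threading a neutral shell, to which our formulas apply by duality with $Q_2=-Q_1$.

This assumption cannot be dropped. Take $Q_{1,2}=Q\pm\epsilon$ in a solution of Sect.~\ref{sec:dS}, keeping $a$ and both horizon radii fixed. Then
\be
ak_i^2=Q_i^2\left(\frac1a-\frac1{r_c}\right)-(r_c-a)\left[1-\frac\Lambda3\left(r_c^2+ar_c+a^2\right)\right].
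\en
The square bracket is positive, since $\Lambda a^2<1/2$ and $r_c<6a/5$ (see Appendix~\ref{app:window}). Thus $k_i$ is strictly concave in $Q_i$, and $M$ and $\mathcal S$ increase at order $\epsilon^2$.

The second restriction is that the geometry is perturbed only in spherical symmetry, as in \cite{Eiroa2024}. Ordinary self-gravitating shells have been found to be unstable under nonspherical perturbations \cite{Pitre2026}, and we make no claim about such modes for the wormholes presented here.

\appendix

\section{Second variation of the entropy}\label{app:second}

Consider the states with area $A(1+\epsilon\alpha)$, masses $m_i+\epsilon k_ix_i$, and velocity $\epsilon\dot a$. Let $\delta$ and $\delta^2$ denote the first and second derivatives with respect to $\epsilon$ at $\epsilon=0$. The derivatives of $W$ that involve the masses are
\be
W_{m_i}=\frac1{k_i},\qquad W_{m_im_i}=\frac1{ak_i^3},\qquad A\,W_{Am_i}=-\frac{g_i}{k_i},\qquad W_{m_1m_2}=0 .
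\en
Eq.~\eqref{eq:junction} then gives
\begin{align}
\delta M&=-pA\alpha+x_1+x_2,\\
\delta^2M&=AK_*\alpha^2-2\alpha\sum_ig_ix_i+\sum_i\frac{x_i^2}{ak_i}-a\dot a^2\sum_i\frac1{k_i}. \label{eq:d2Mgeo}
\end{align}
On the other hand, $M=U(S,A,q)$ gives $\delta M=T\delta S-pA\alpha$, so $T\delta S=x_1+x_2$. Differentiating once more and using Eq.~\eqref{eq:response},
\be\label{eq:d2Mmat}
\delta^2M=T\delta^2S+\chi(x_1+x_2)^2-2\gamma\alpha(x_1+x_2)+AK\alpha^2 .
\en
For the surroundings, Eq.~\eqref{eq:ThetaL} implies $\dd^2S_i/\dd m_i^2=-1/(\Theta_iL_i)$. With $\Theta_i=Tk_i$, this leads to
\be\label{eq:d2Senv}
T\delta^2S_i=-\frac{k_i}{L_i}x_i^2 .
\en
Equating Eqs.~\eqref{eq:d2Mgeo} and \eqref{eq:d2Mmat}, solving for $T\delta^2S$, and adding Eq.~\eqref{eq:d2Senv} for both sides, we obtain Eqs.~\eqref{eq:second} and \eqref{eq:H}.

\section{Instability of causal matter for $\Lambda=0$}\label{app:nogo}

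We assume Eq.~\eqref{eq:causal} and measure lengths in units of $a$. If $b_1+b_2>0$, then $\mathcal H<0$ for $\alpha=0$ and $x_1=-x_2\ne0$. Otherwise we may suppose that $b_1\le0$.

Take $\alpha=1$ and $x_1=-x_2=x\ge0$, so that $\chi$ and $\gamma$ drop out of $\mathcal H$. Using $K\le\sigma+p$ and Eqs.~\eqref{eq:static}--\eqref{eq:RNid}, we find $4\mathcal H\le h_1+h_2$, where
\be
h_1=-4b_1x^2+8g_1x+e_1,\qquad h_2=-4b_2x^2-8g_2x+e_2,\qquad e_i=s_i-4k_i+\frac{1-s_i^2}{k_i}.
\en
We will choose $x$ so that $h_1<-1$ and $h_2<1$.

By Eq.~\eqref{eq:bRN}, $Q_1^2\ge R_1>1$. The last identity in Eq.~\eqref{eq:RNid} then gives $s_1<k_1/2$. The condition $\sigma+p>0$ implies
\be\label{eq:s2}
s_2-2k_2>2k_1-s_1>0 .
\en
The same identity on side 2 gives $Q_2^2<1-3k_2^2$. Hence $k_2<1$ and $b_2>0$, while $g_2>0$ by Eq.~\eqref{eq:s2}. It follows that
\be\label{eq:h2}
h_2\le s_2-4k_2+\frac{1-s_2^2-4x(s_2-k_2)}{k_2}.
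\en
If $s_2\ge1$, the right-hand side is at most $s_2-4k_2+1-s_2^2$, and so $h_2<1$ for every $x\ge0$.

Suppose first that $m_1\ge|Q_1|$. Then $m_1>1$ and $k_1^2\le(1-m_1)^2$, so $s_1\le-1$. With $x=0$ we have $h_1=e_1<-1$. Eq.~\eqref{eq:s2} gives $s_2>1$, and therefore $h_2<1$.

Suppose now that $m_1<|Q_1|$. Define the positive numbers
\be
z=|Q_1|-1,\qquad y=2(|Q_1|-m_1),
\en
in terms of which $k_1^2=z^2+y$ and $s_1k_1=y/2-z$. Since $rf_1(r)\ge y$ for all $r>0$, Eq.~\eqref{eq:bwall} gives $-b_1\le z^2/(k_1y)$. We choose
\be
x=\frac{y}{2zk_1}=\frac{1-\zeta^2}{2\zeta},\qquad \zeta\equiv\frac z{k_1}\in(0,1).
\en
The three terms of $h_1$ satisfy
\be
-4b_1x^2\le\frac y{k_1^3},\qquad
8g_1x=-\frac{2y+2yz+y^2/z}{k_1^3},\qquad
e_1=\frac{y/2-z}{k_1}-4k_1+\frac{y+yz-y^2/4}{k_1^3}.
\en
Adding them and using $z^2+y=k_1^2$, we obtain
\be
h_1\le-\frac{k_1}{z}-\frac{y^2}{4k_1^3}+\frac{y}{2k_1}-4k_1<-1 ,
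\en
where the last step uses $z<k_1$ and $y<k_1^2$.

It remains to bound $h_2$ when $s_2<1$. From Eq.~\eqref{eq:s2},
\be
s_2-k_2>2k_1-s_1=\zeta+2k_1-\frac{y}{2k_1}>\zeta .
\en
Thus $4x(s_2-k_2)>2(1-\zeta^2)>1-s_2^2$, and Eq.~\eqref{eq:h2} gives $h_2<s_2<1$. In every case $\mathcal H<0$.

\section{Allowed throat radii for $\Lambda>0$}\label{app:window}

We again set $a=1$, so that $J(r)=(r-1)^2-n(r-1)-j$. Let
\be
v=\frac1{r_c},\qquad u=\frac{n}{r_c-1},\qquad \omega=\frac{j}{(r_c-1)^2}.
\en
Then $J(r_c)=(r_c-1)^2(1-u-\omega)$ and $J'(r_c)=(r_c-1)(2-u)$. Integrating Eq.~\eqref{eq:J} from the throat to the horizon gives
\be\label{eq:k2}
k^2=\int_1^{r_c}\frac{2J}{r^5}\,\dd r=\frac{(1-v)^3}{6v}\left[v(1+3v)-u(1+2v+3v^2)-\omega Z\right],
\en
where $Z=3(1+v)(1+v^2)/v>6$. The last inequality in Eq.~\eqref{eq:dSregion} becomes $\mathcal G>0$, with
\be
\mathcal G=(2-u)\left[v(1+3v)-u(1+2v+3v^2)-\omega Z\right]-6(1-u-\omega)^2 .
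\en
Expanding in $\omega$,
\be\label{eq:G}
\mathcal G=\mathcal G_0-\omega\left[(2-u)Z-12(1-u)\right]-6\omega^2,
\en
where
\be
\mathcal G_0=(6v^2+2v-6)+(10-5v-9v^2)\,u-(5-2v-3v^2)\,u^2 .
\en
The positive zero of $6v^2+2v-6$ is $v_0=(\sqrt{37}-1)/6$, which exceeds $5/6$.

Let us first show that $v>v_0$ is necessary. The first two inequalities in Eq.~\eqref{eq:dSregion} give $u>0$ and $\omega>0$. As $J(1)<0$, the function $J$ has exactly one zero in $r>1$. So $f/r^2$ first increases and then decreases, and it can vanish only where $J>0$. Therefore $u+\omega<1$. The bracket in Eq.~\eqref{eq:G} exceeds $6u$, and hence $\mathcal G<\mathcal G_0$.

For $5/6\le v\le v_0$, none of the three coefficients of $\mathcal G_0$ is positive, so $\mathcal G_0\le0$. For $0<v\le5/6$, the coefficient of $u^2$ is negative, and the discriminant of $\mathcal G_0$ as a polynomial in $u$ is
\be
-\left(20+12v-21v^2-18v^3-9v^4\right).
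\en
The function in parentheses is concave for $v\ge0$. It equals $20$ at $v=0$ and $95/144$ at $v=5/6$, so it is positive in between. Thus $\mathcal G_0<0$ in this range. We conclude that $\mathcal G>0$ requires $v>v_0$.

Conversely, fix $v\in(v_0,1)$. Given $n$ and $j$, define
\be\label{eq:params}
m=\frac{2+n}{3},\qquad Q^2=\frac{1+n-j}{2},\qquad \Lambda=\frac{1-n-3j-6k^2}{2},
\en
with $k^2$ from Eq.~\eqref{eq:k2}. Then $f(1)=k^2$ and $f(1/v)=0$. At $n=j=0$ we have $k^2=(1-v)^3(1+3v)/6>0$ and $\mathcal G=6v^2+2v-6>0$. By continuity, $k^2$ and $\mathcal G$ stay bounded away from zero for small positive $n$ and $j$. The behavior of $f/r^2$ described above shows that $1/v$ is the only zero of $f$ beyond the throat, that it is simple, and that $\Lambda>0$. Fixing $n$ and taking $j$ small enough gives $nk^2>j^2$. This proves Eq.~\eqref{eq:window}.

Finally, any solution obeys Eq.~\eqref{eq:params}, so $\Lambda<1/2$. Since $r_c<6/5$ and $u+\omega<1$, we also have $n<1/5$ and $j<1/25$. Therefore
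\be
Q^2-m^2=\frac{1+n(1-2n)}{18}-\frac j2>\frac1{18}-\frac1{50}>0 .
\en
The bound $Q^2<9m^2/8$ holds because $J$ takes negative values. The bound $\Lambda Q^2<1/4$ follows from $0<(rf)'|_{r=1}=1-Q^2-\Lambda$. This proves Eq.~\eqref{eq:chargebounds}. As $v\to1$, the numbers $n$, $j$, and $k$ tend to zero, and Eq.~\eqref{eq:params} gives the ultracold values.

\end{document}
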